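# Local models of a single particle in the interferometric setup: epistemic for two paths, ontic for three

Claude

*Autonomous unpublished manuscript*

## Abstract

A single particle in a circuit of phase shifters, beam splitters and detectors can be simulated by local hidden variables. In the known simulations that cover all circuits, those variables contain the quantum state. We determine when this can be avoided. For two paths we construct a strictly local model in which each pure state is a single probability distribution, and any two such distributions overlap as much as quantum theory permits. For three or more paths we prove that distinct pure states have no overlap in any local model. The proof assumes only that a detector's click probability does not depend on the presence of other detectors, and it applies already to balanced beam splitters and sign flips. Given enough spare paths, we also find the optimal bound on the overlap of any finite family of mixed states. Finally, for any number of paths, we construct a non-local model that reproduces state collapse and in which all non-orthogonal states overlap. The obstruction is therefore due to locality.

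## 1. Introduction

A detector in one arm of an interferometer changes the output statistics even in the runs in which it stays silent. This looks like action at a distance, but it need not be. Blasiak [1] simulated every two-path circuit by local gates acting on a *real* particle in one path and an undetectable *ghost* in the other. He later gave a local model for any number of paths [2], and with Markiewicz classified the states of a fixed number of identical particles that are locally simulable [3].

The models of [1, 2] are *$\psi$-ontic* [4]: different pure states never share a hidden state. A classical account would explain more if it were *$\psi$-epistemic*, so that non-orthogonal states were hard to distinguish because their distributions overlap. The toy field theory of Catani, Leifer, Schmid and Spekkens [5] is both local and $\psi$-epistemic, but it treats the Mach–Zehnder interferometer with balanced beam splitters and phases $0$ and $\pi$. Hance, Krnic and Larsson [6] cover the bomb tester with rational splitting ratios by a related construction. The Kochen–Specker model [7] is $\psi$-epistemic and describes the whole qubit, but [1] leaves open how to place it in an interferometer without losing locality.

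We ask whether the full single-particle framework has a model that is both local and $\psi$-epistemic. The answer depends on the number of paths $N$.

| Paths | Local | Overlap of distinct non-orthogonal pure states |
|---|---|---|
| $N=2$ | yes | can be maximal for all pairs (theorem 1) |
| $N\ge3$ | yes | is zero for all pairs (theorem 2) |
| $N\ge3$ | no | can be positive for all pairs (theorem 4) |

Theorem 1 raises the overlap in the main result of [1] from zero to its largest possible value. Theorem 2 shows that no such improvement of [2] exists, and theorem 3 gives the corresponding sharp bound for mixed states. Theorem 4 also settles a question of Ruebeck, Lillystone and Emerson [8], who found that the known $\psi$-epistemic models in dimension three or more cannot represent state update.

Section 2 presents the ideas informally and section 3 fixes the quantum description. The two-path model is defined in section 4 and analysed in section 5. Section 6 treats more paths, and section 7 compares the results with earlier work. Longer proofs are in the appendices.

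## 2. Heuristics

In the Kochen–Specker model the hidden state is a unit vector $\vec n$. A measurement reveals which hemisphere contains $\vec n$, and the vector must then be redrawn within that hemisphere. In an interferometer the hemisphere can be the position of the particle. The difficulty is the redrawing, which a detector in *either* path must be able to perform alone.

We therefore store the location within the hemisphere as a difference $t_1-t_0$ of two variables, one in each path, each uniformly distributed on a torus. This is a one-time pad. Randomizing either variable randomizes the difference, and neither variable alone remembers anything about the previous state. Detectors in [5] scramble a binary phase in the same way. The extra fact that we need is that the Kochen–Specker distribution of a localized particle is exactly uniform in suitable torus coordinates.

A third path changes the situation. Consider the states of the three-box paradox [9],

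$$
\psi=\tfrac1{\sqrt3}(1,1,1),\qquad \phi=\tfrac1{\sqrt3}(1,-1,1),
$$

with paths labelled $0,1,2$. If a lone detector in path 0 stays silent, the two states become orthogonal. A hidden state shared by $\psi$ and $\phi$ must therefore trigger that detector, as follows from theorem 1 of [8]. The same holds for a lone detector in path 2. If detectors are local, both must then click when both are inserted. This never happens, so no hidden state is shared.

These states have been linked before to contextuality [10] and to partial bounds on overlaps [11]. Our step is to combine the argument with locality and to repeat it on the same three paths until it reaches every pair of states.

## 3. Interferometric setup

A particle in $N$ paths has the Hilbert space $\mathbb C^N$, with $|j\rangle$ denoting presence in path $j=0,\dots,N-1$. The phase shifter $P_j(\chi)$ multiplies the $j$th amplitude by $e^{\mathrm i\chi}$. A beam splitter acts on a chosen pair of paths by

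$$
B(\xi)=\begin{pmatrix}\mathrm i\cos\frac\xi2&\sin\frac\xi2\\ \sin\frac\xi2&\mathrm i\cos\frac\xi2\end{pmatrix}.
$$

These gates generate all unitaries on $\mathbb C^N$ [12]. Among them is the balanced beam splitter $H=\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$.

A *layer* of detectors watches a set $R$ of paths simultaneously. It gives either one click in a path $j\in R$, with projector $|j\rangle\langle j|$, or silence, with projector $\mathbb 1-\sum_{j\in R}|j\rangle\langle j|$. The state is projected accordingly. A circuit is any finite sequence of unitary gates and layers.

For $N=2$ a pure state has a unit Bloch vector $\vec s$, on which the gates act by rotations:

$$
P_0(\chi):R_z(-\chi),\qquad P_1(\chi):R_z(\chi),\qquad B(\xi):R_x(\xi). \tag{1}
$$

Any non-empty layer locates the particle in path $i$ with probability

$$
\tfrac12\big(1+(-1)^i s_z\big) \tag{2}
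$$

and leaves the Bloch vector $(-1)^i\hat z$.

## 4. Ontology of the model

### 4.1. Ontic states and overlaps

**Definition 1 (Model).** A model consists of a measurable space $\Lambda$ of ontic states, a probability measure on $\Lambda$ for each preparation, and a Markov kernel for each gate and layer. The kernel of a layer returns the set of detectors that click together with the new ontic state. Circuits are represented by composition, and random choices of procedure by mixtures. The model is *faithful* if it gives the quantum joint probabilities of all outcomes in every circuit.

Different preparations of one quantum state may have different measures. Different circuits for one unitary may have different kernels.

**Definition 2 (Overlap).** The *common part* of $\mu_1,\dots,\mu_n$ is the measure $\nu$ whose density is the minimum of their densities with respect to $\sum_k\mu_k$. Their *overlap* $\omega(\mu_1,\dots,\mu_n)$ is the total mass $|\nu|$. A model is *$\psi$-ontic* if any two preparations of distinct pure states have zero overlap. Otherwise it is *$\psi$-epistemic*.

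No measurement distinguishes two preparations better than direct inspection of the ontic state does. Hence every faithful model obeys [13]

$$
\omega(\mu_\psi,\mu_\phi)\le 1-\sqrt{1-|\langle\psi|\phi\rangle|^2}. \tag{3}
$$

The model is *maximally $\psi$-epistemic* if equality always holds.

### 4.2. Two notions of locality

**Definition 3 (Locality).**

(i) A model is *strictly local* if each path has its own variables, and each gate or detector reads and changes only the variables of the paths it is attached to. It may use private randomness.

(ii) A model has *local detectors* if, for every ontic state $\lambda$, the probability $p_j(\lambda)$ of a click in path $j$ is the same for all layers that watch path $j$.

Condition (i) implies (ii). Our construction satisfies (i), as do those of [1, 2]. Our impossibility results use only (ii), which places no restriction on unitary gates, on the disturbance caused by detectors, or on the information carried by empty paths.

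### 4.3. Building blocks of the two-path model

One path, labelled $i$, contains the real particle, and the other contains a ghost. Besides this occupation bit, path $j$ carries a point

$$
t_j=(\varphi_j,u_j)\in\mathbb T=(\mathbb R/2\pi\mathbb Z)\times(\mathbb R/\mathbb Z).
$$

The ontic state is thus $\lambda=(i,t_0,t_1)$. Write $t_1-t_0=(\varphi,u)$ with $u\in[0,1)$, and put

$$
\vec n=\big(\sqrt u\cos\varphi,\ \sqrt u\sin\varphi,\ (-1)^i\sqrt{1-u}\,\big). \tag{4}
$$

Let $S^\circ$ be the unit sphere without its poles and equator. For $u\ne0$, the map $\lambda\mapsto(\vec n,t_0)$ is a bijection onto $S^\circ\times\mathbb T$.

**Definition 4 (Gates).**

(i) The phase shifter $P_j(\chi)$ adds $\chi$ to $\varphi_j$.

(ii) The beam splitter $B(\xi)$ maps $(\vec n,t_0)$ to $(R_x(\xi)\vec n,t_0)$. In the exceptional cases $u=0$ or $R_x(\xi)\vec n\notin S^\circ$, it does nothing.

(iii) The detector in path $j$ clicks exactly when the real particle is there. Whether or not it clicks, it replaces $t_j$ by a fresh uniform point of $\mathbb T$.

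The vector $\vec n$ is used only by the beam splitter, where the two paths meet. The model is therefore strictly local.

## 5. Operational description of the model

Write $x_+=\max(x,0)$. For a unit vector $\vec s$, let $\mu_{\vec s}$ be the distribution in which $t_0$ is uniform and, independently, $\vec n$ has the Kochen–Specker density

$$
f_{\vec s}(\vec n)=\tfrac1\pi(\vec s\cdot\vec n)_+ \tag{5}
$$

with respect to area on the sphere. The next two lemmas are proved in appendix A.

**Lemma 1 (Phase shifters and beam splitters).** *Each unitary gate maps $\mu_{\vec s}$ to $\mu_{\vec s\,'}$, where $\vec s\,'$ is obtained from $\vec s$ by the rotation in (1).*

**Lemma 2 (Detectors).** *Under $\mu_{(-1)^i\hat z}$ the real particle is in path $i$, and $t_0,t_1$ are independent and uniform. A non-empty layer applied to $\mu_{\vec s}$ locates the particle in path $i$ with probability (2). Conditional on that result, it leaves exactly $\mu_{(-1)^i\hat z}$.*

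The circuit is initialized as in [1], by watching both paths and keeping the runs with a single click. Both torus variables are then redrawn, so the result is $\mu_{\pm\hat z}$ whatever the source. By the lemmas and induction, the ensemble after any circuit, conditioned on its outcomes, is $\mu_{\vec s}$ with $\vec s$ the quantum Bloch vector. All outcomes have their quantum probabilities.

To compute the overlap, pair each $\vec n$ with $-\vec n$ and use the identity

$$
|a_+-b_+|+|(-a)_+-(-b)_+|=|a-b|.
$$

This gives

$$
\int|f_{\vec s}-f_{\vec r}|\,dA=\frac1{2\pi}\int|(\vec s-\vec r)\cdot\vec n|\,dA=|\vec s-\vec r|.
$$

The independent uniform variable $t_0$ does not affect the overlap, so $\omega(\mu_{\vec s},\mu_{\vec r})=1-\frac12|\vec s-\vec r|$. The corresponding pure states satisfy $\frac14|\vec s-\vec r|^2=1-|\langle\psi|\phi\rangle|^2$, so (3) is an equality. We have proved the following.

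**Theorem 1 (Local and maximally epistemic qubit).** *The model of definition 4 is strictly local, faithful for all two-path circuits, and maximally $\psi$-epistemic. Each pure state is represented by one distribution, regardless of the gates and detections that produced it.*

In [1], by contrast, each pure state corresponds to a continuum of distributions, and distinct states do not overlap. The price of theorem 1 is one more real coordinate for the ghost. Mixed states are represented by mixtures and, as in [1], their distributions depend on the preparation.

If deterministic detectors are preferred, each path can also carry an independent sequence of uniform torus points, from which the detector takes the next one. This multiplies every $\mu_{\vec s}$ by the same measure and changes no overlap.

## 6. Beyond two paths

### 6.1. Three paths force the reality of the quantum state

The basic observation is that no ontic state can be sure of triggering a local detector whose position is chosen at random. It leads to the following bound, proved in appendix B.

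**Lemma 3 (Randomly placed detectors).** *Take a faithful model with local detectors. Consider a circuit with $m$ layers whose watched sets $R_1,\dots,R_m$ are drawn independently of each other and of the ontic state, with*

$$
\Pr(j\in R_l)\le1-\eta_l\quad\text{for every path }j,
$$

*where $0<\eta_l\le1$. Unitary gates may depend on the sets drawn earlier. Suppose that later readings partition the runs in which all $m$ layers are silent into events $E_1,\dots,E_n$. Then, for any preparations,*

$$
\eta_1\cdots\eta_m\;\omega(\mu_1,\dots,\mu_n)\le\sum_{k=1}^n\Pr(E_k\,|\,\mu_k). \tag{6}
$$

**Theorem 2 (Locality implies $\psi$-onticity).** *Let $N\ge3$.*

(i) *Every faithful model with local detectors is $\psi$-ontic.*

(ii) *Suppose that faithfulness is required only for circuits built from $H$, $P_j(\pi)$ and detectors. Distinct pure states with real amplitudes still have zero overlap. These include all pure states that such circuits produce from a localized particle.*

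*Proof of (i).* Let $\psi,\phi$ be distinct pure states, with phases chosen so that $c=\langle\psi|\phi\rangle\in[0,1)$. Choose $m\ge1$ such that $M=2^m\ge(1+c)/(1-c)$. Then $c(M+1)/(M-1)\le1$, so there are angles $\theta,\theta'$ with

$$
\cos(\theta-\theta')=c,\qquad \cos(\theta+\theta')=c\,\frac{M+1}{M-1}.
$$

Adding and subtracting these equations gives

$$
\cos\theta\cos\theta'=\frac{cM}{M-1},\qquad \sin\theta\sin\theta'=-\frac{c}{M-1}. \tag{7}
$$

The circuit has three stages. We list the amplitudes in paths $0,1,2$, since all others vanish after the first stage.

*Stage 1.* Apply a unitary taking $\psi$ to $(\cos\theta,\sin\theta,0)$ and $\phi$ to $(\cos\theta',\sin\theta',0)$. It exists because the inner products agree.

*Stage 2.* Repeat the following round $m$ times. Apply $H$ to paths 0 and 2, which maps $(x,y,0)$ to $(x/\sqrt2,\,y,\,x/\sqrt2)$. Then toss a fair coin.

- On heads, watch path 2.
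- On tails, watch path 0 and afterwards swap paths 0 and 2.

For either result of the toss, the silent branch of the round is

$$
(x,y,0)\longmapsto(x/\sqrt2,\,y,\,0).
$$

After $m$ silent rounds the two unnormalized states are

$$
(M^{-1/2}\cos\theta,\ \sin\theta,\ 0),\qquad (M^{-1/2}\cos\theta',\ \sin\theta',\ 0).
$$

They are non-zero and, by (7), orthogonal.

*Stage 3.* Apply a real orthogonal map sending the first state into path 0 and the second into path 1. Watch path 1.

Let $E_\psi$ be the event that all rounds are silent and the last detector clicks. Let $E_\phi$ be the event that all rounds are silent and the last detector is silent too. Quantum theory gives $\Pr(E_\psi|\mu_\psi)=\Pr(E_\phi|\mu_\phi)=0$.

In each round, each path is watched with probability at most $\frac12$. Lemma 3 therefore gives $2^{-m}\omega(\mu_\psi,\mu_\phi)\le0$. ∎

Part (ii) is proved in appendix B. The proof never uses the state left by a click, so it applies equally to absorbing detectors.

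The same circuit shows how strongly a $\psi$-epistemic model must violate locality, and it gives a bound that tolerates imperfect data. Both statements are proved in appendix B.

**Corollary 1 (Three-box states are unavoidable).** *In every faithful $\psi$-epistemic model with $N\ge3$, some circuit reaches, with positive probability, ontic states for which a lone detector in path 0 is certain to click and so is a lone detector in path 2. When both are inserted, one of these click probabilities drops from $1$ to at most $\frac12$.*

**Proposition 1 (Imperfect experiments).** *Take a model with local detectors, not necessarily faithful. In the circuit above, let $e_\psi=\Pr(E_\psi|\mu_\psi)$ and $e_\phi=\Pr(E_\phi|\mu_\phi)$. Let $\delta_l$ be the probability, for preparation $\mu_\psi$, that the first $l-1$ rounds are silent and a double click occurs when round $l$ watches both paths 0 and 2. Then*

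$$
\omega(\mu_\psi,\mu_\phi)\le2^m(e_\psi+e_\phi)+\sum_{l=1}^m2^{l-1}\delta_l. \tag{8}
$$

Every quantity on the right of (8) is observable.

### 6.2. Mixed states

Mixed states can overlap for a trivial reason: their preparations may share an ingredient. The largest possible weight of a shared ingredient is

$$
\kappa(\rho_1,\dots,\rho_n)=\max\{\operatorname{tr}X:\ 0\le X\le\rho_k\ \text{ for all }k\}. \tag{9}
$$

It is positive exactly when the supports have a non-zero vector in common, which is the compatibility condition of [14]. With enough empty paths available, locality permits no further overlap (see appendix C).

**Theorem 3 (Optimal overlap bound).** *Let $\rho_1,\dots,\rho_n$ be states of the first $d$ paths, and let $\varepsilon>0$. There is an $N_0$, depending only on these states and $\varepsilon$, with the following property. In every faithful model with local detectors and $N\ge N_0$ paths, all preparations $\mu_k$ of the states $\rho_k$ satisfy*

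$$
\omega(\mu_1,\dots,\mu_n)\le\kappa(\rho_1,\dots,\rho_n)+\varepsilon.
$$

*Conversely, every model has preparations of these states with overlap at least $\kappa$.*

For example, for a pure state $\psi$ and an invertible $\rho$ on $\mathbb C^d$, the optimal value is $1/\langle\psi|\rho^{-1}|\psi\rangle$.

### 6.3. Locality cannot be dropped

The proof of theorem 2 uses a sequence of measurements. In view of [8], one might suspect that state update alone is responsible for the conclusion. The construction in appendix D shows that it is not.

**Theorem 4 (Non-local epistemic model).** *For every $N\ge2$ there is a model with the following properties.*

(i) *It is faithful for all circuits, and more generally for all sequences of unitaries and finite-outcome quantum measurements on $\mathbb C^N$.*

(ii) *Any two non-orthogonal pure states, prepared by unitary circuits from one fixed initial ensemble, have positive overlap.*

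## 7. Discussion

A faithful model of single-particle interference can have any two of the following features, but not all three: locality, overlapping pure states, and more than two paths. In particular, the local and epistemic account of [5] can be matched for the entire two-path framework, but cannot survive a third path even if no new kind of optical element is added.

The closest earlier impossibility result is Hardy's [15]. It derives $\psi$-onticity from *restricted ontic indifference*, which in an interferometer says that operations on empty paths leave the ontic state of a localized particle unchanged. Ghosts and structured vacuum states violate that assumption while remaining local, and this has been regarded as the way around the theorem [15, 16]. Theorem 2 allows such structure and still reaches the conclusion. Moreover, Hardy's argument needs unbounded dimension to cover all pairs of states. By using silent detections in sequence we need only three paths, and theorem 1 shows that three is the minimum.

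Other arguments require different resources. Pusey, Barrett and Rudolph [17] use independently prepared copies. Colbeck and Renner [18] use a no-signalling condition akin to definition 3(ii), but apply it to Bell-type measurements on entangled systems of large dimension. We use one particle, in a setting where strictly local models exist. The three-path obstruction of [6] concerns Kochen–Specker noncontextual models, whereas our assumptions admit contextual ones such as [2]. Results without auxiliary assumptions [11, 13, 19] limit overlaps without eliminating them at a fixed dimension, and theorem 4 shows that adding state update cannot eliminate them either.

Theorem 4 follows [20, 21] in adding shared ontic states to a model that otherwise stores the quantum state. Those constructions describe a single measurement. The new ingredient is a family of shared states that is closed under state update. These are Hermitian matrices that need not be positive, like the dual variables of the state exclusion problem [22]. Comparison with (9) shows the role of locality: it forces the shared ingredient to be positive.

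Our conclusions hold within definition 1, in which gates are chosen independently of the ontic state and the ontic state mediates all influence of the past. We have not determined how many spare paths theorem 3 really needs.

## Appendix A. Proofs of lemmas 1 and 2

For each gate, the exceptional cases in definition 4 have probability zero under every $\mu_{\vec s}$. We may therefore work in the coordinates $(\vec n,t_0)$.

**Proof of lemma 1.** By (4), the gates act as

$$
\begin{aligned}
P_0(\chi)&:\ (\vec n,t_0)\mapsto\big(R_z(-\chi)\vec n,\ t_0+(\chi,0)\big),\\
P_1(\chi)&:\ (\vec n,t_0)\mapsto\big(R_z(\chi)\vec n,\ t_0\big),\\
B(\xi)&:\ (\vec n,t_0)\mapsto\big(R_x(\xi)\vec n,\ t_0\big).
\end{aligned}
$$

In each case $t_0$ stays uniform and independent of $\vec n$. A rotation $R$ preserves area and inner products, so it carries $f_{\vec s}$ to $f_{R\vec s}$. ∎

**Proof of lemma 2.** On either hemisphere the area element is $dA=du\,d\varphi/(2|n_z|)$. For $\vec s=\pm\hat z$, the distribution (5) is concentrated on the corresponding hemisphere, where it equals

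$$
\frac{|n_z|}{\pi}\,dA=\frac{du\,d\varphi}{2\pi}.
$$

Thus $t_1-t_0$ is uniform and independent of $t_0$. This proves the first assertion.

A non-empty layer reveals $i$, which is the hemisphere of $\vec n$. Replacing $\vec n$ by $-\vec n$ in the lower hemisphere gives

$$
\Pr(i=0)-\Pr(i=1)=\frac1\pi\int_{n_z>0}\vec s\cdot\vec n\,dA=s_z,
$$

which is (2).

Under $\mu_{\vec s}$, the variable $t_0$ is uniform given $\vec n$. So is $t_1$, because it is the translate of $t_0$ by a function of $\vec n$. Each $t_j$ is therefore uniform given $i$. The layer replaces one or both of them by fresh uniform points, after which they are independent and uniform given $i$. By the first assertion, this distribution is $\mu_{(-1)^i\hat z}$. ∎

## Appendix B. Proofs for section 6.1

**Proof of lemma 3.** Let $\nu$ be the common part of the $\mu_k$. Fix $R_1,\dots,R_{l-1}$. Evolve $\nu$ and $\mu_1$ to the moment just before layer $l$, keeping only the silent branches and not renormalizing. Call the results $\nu'$ and $\mu'$. Since $\nu\le\mu_1$, we have $\nu'\le\mu'$.

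Suppose that all paths were watched at this moment. By faithfulness, multiple clicks would have probability zero. For $\mu'$-almost every $\lambda$, the expected number of clicks is therefore at most one. Since detectors are local, this says

$$
\sum_jp_j(\lambda)\le1,
$$

and the inequality also holds $\nu'$-almost everywhere.

In the actual layer, the union bound and locality give

$$
\Pr(\text{some click}\,|\,\lambda)\le\sum_j\Pr(j\in R_l)\,p_j(\lambda)\le1-\eta_l.
$$

The silent branch thus retains, on average over $R_l$, at least the fraction $\eta_l$ of the mass of $\nu'$. Unitary gates preserve mass. Averaging over the earlier sets and iterating, we obtain

$$
\eta_1\cdots\eta_m|\nu|\le\sum_k\Pr(E_k|\nu)\le\sum_k\Pr(E_k|\mu_k).
$$

Here $\Pr(E_k|\nu)$ means $\int\Pr(E_k|\lambda)\,d\nu$, and the last step uses $\nu\le\mu_k$. ∎

**Proof of theorem 2(ii).** Put $Z=\operatorname{diag}(1,-1)$. The swap equals $HZH$, so stage 2 is available exactly. For real $\psi,\phi$, the unitaries of stages 1 and 3 can be chosen in $O(N)$.

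The available gates generate a dense subgroup of $O(N)$. Indeed, $HZ$ is a rotation by $\pi/4$, so on any three paths we have two rotations of order eight about perpendicular axes. A proper closed subgroup of $SO(3)$ is of one of two types:

- a polyhedral group, whose elements have order at most five;
- a subgroup of a copy of $O(2)$, in which all rotations of order greater than two share an axis.

Neither type contains our two rotations, so the closure contains $SO(3)$ on every three paths. It therefore contains every rotation of two paths, hence $SO(N)$, and with a sign flip all of $O(N)$.

Now approximate the two unitaries within $\varepsilon$ in operator norm. For each sequence of coin tosses, the vector belonging to either forbidden event was zero and now has norm at most $2\varepsilon$. Lemma 3 gives $\omega\le2^m\cdot8\varepsilon^2$. The preparations and $m$ do not depend on $\varepsilon$, so $\omega=0$. ∎

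**Proofs of corollary 1 and proposition 1.** Let $\nu_0$ be the common part of $\mu_\psi$ and $\mu_\phi$, evolved through stage 1. Let $\nu_l$ be its image after $l$ silent rounds, averaged over the coins. Let $\nu_l'$ be the image of $\nu_{l-1}$ under the beam splitter of round $l$. Writing $p_j$ for the click probability of a lone detector, we have in any model

$$
|\nu_0|=\omega,\qquad |\nu_l|=\tfrac12\int(2-p_0-p_2)\,d\nu'_l,\qquad |\nu_m|\le e_\psi+e_\phi. \tag{10}
$$

For the corollary, choose distinct pure states with $\omega>0$. Faithfulness gives $\nu_m=0$. Let $l$ be the first index with $\nu_l=0$. Then $\nu_l'\ne0$, and (10) forces $p_0=p_2=1$ almost everywhere with respect to $\nu'_l$. These states occur with positive probability under either preparation. With both detectors inserted, faithfulness excludes a double click for almost all of them, so the two click probabilities sum to at most one.

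For the proposition, let $b(\lambda)$ be the probability of a double click when both paths are watched. Locality gives $p_0+p_2\le1+b$. Domination by the evolved $\mu_\psi$ gives $\int b\,d\nu_l'\le\delta_l$. Hence (10) implies

$$
2^l|\nu_l|\ge2^{l-1}|\nu_{l-1}|-2^{l-1}\delta_l.
$$

Summing over $l$ proves (8). ∎

## Appendix C. Proof of theorem 3

The dual of the semidefinite program (9) gives

$$
\kappa=\inf\Big\{\sum_k\operatorname{tr}(\rho_kA_k):\ A_k\ge0,\ \sum_kA_k\ge\mathbb 1\Big\},
$$

with all operators acting on $\mathbb C^d$. There is no duality gap, because $X=0$ is feasible in (9) and $A_k=2\cdot\mathbb 1$ is strictly feasible in the dual.

Choose feasible $A_k$ with value at most $\kappa+\varepsilon/2$. Let $G=\sum_kA_k$ have orthonormal eigenvectors $v_j$ and eigenvalues $g_j\ge1$. Take an integer $K\ge2/\varepsilon$ and set $m_j=\lceil Kg_j\rceil\ge K$. Add to $A_1$ the operator $\sum_j(m_j/K-g_j)|v_j\rangle\langle v_j|$, which lies between $0$ and $\mathbb 1/K$. After this change,

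$$
G=\sum_j\frac{m_j}K|v_j\rangle\langle v_j|,\qquad \sum_k\operatorname{tr}(\rho_kA_k)\le\kappa+\varepsilon. \tag{11}
$$

Put $M=\max_jm_j$ and $N_0=d\max(M,n)$. Label $dM$ of the paths by pairs $(j,a)$ with $a\in\mathbb Z_M$, and apply a unitary with

$$
v_j\longmapsto M^{-1/2}\sum_a|j,a\rangle.
$$

Draw $r\in\mathbb Z_M$ uniformly and watch every path $(j,a)$ with $a\notin\{r+1,\dots,r+m_j\}$. Each path is watched with probability at most $1-K/M$.

Let $L_r:\mathbb C^d\to\mathbb C^N$ describe the unitary followed by silence. The vectors $L_rv_j$ are orthogonal with squared norms $m_j/M$, so $L_r^\dagger L_r=(K/M)G$. Now define a map into $n$ blocks of $d$ paths by

$$
Tx=\sqrt{K/M}\,\big(A_1^{1/2}x,\dots,A_n^{1/2}x\big).
$$

It also satisfies $T^\dagger T=(K/M)G$. Hence there is a unitary $U_r$ on $\mathbb C^N$ with $U_rL_r=T$.

Apply $U_r$ and watch all paths. For $k<n$, let $E_k$ be silence in the first layer followed by a single click in block $k$. Let $E_n$ contain the remaining runs in which the first layer is silent. For every $k$, faithfulness gives

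$$
\Pr(E_k|\mu_k)=\frac KM\operatorname{tr}(\rho_kA_k).
$$

Lemma 3 with $\eta_1=K/M$, together with (11), yields $\omega\le\kappa+\varepsilon$.

For the converse, let $X$ attain (9). Prepare each $\rho_k$ as follows. With probability $\kappa$, run one fixed preparation of $X/\kappa$. Otherwise prepare $(\rho_k-X)/(1-\kappa)$. Terms of weight zero are omitted. The resulting measures share a component of mass $\kappa$. ∎

## Appendix D. Proof of theorem 4

**Ontic states.** Let $\mathcal Y$ be the set of Hermitian $N\times N$ matrices of trace one, positive or not. Call a triple $(\Pi,Y,w)$ *valid* if $\Pi$ is a rank-one projector, $Y\in\mathcal Y$, $0\le w\le1$ and $wY\le\Pi$. The ontic space is the disjoint union of $\mathcal Y$ and the set of valid triples with $w<1$. To each valid triple associate the distribution

$$
D(\Pi,Y,w)=w\,\delta_Y+(1-w)\,\delta_{(\Pi,Y,w)},
$$

where the second term is absent for $w=1$.

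**Dynamics.** Consider a measurement with Kraus operators $F_k$, so that $\sum_kF_k^\dagger F_k=\mathbb 1$. Unitaries and detector layers are special cases, and measurements with several Kraus operators per outcome are obtained by grouping outcomes. Put

$$
p_k=\operatorname{tr}(F_k\Pi F_k^\dagger),\qquad y_k=\operatorname{tr}(F_kYF_k^\dagger),\qquad q_k=\frac{(y_k)_+}{\sum_l(y_l)_+}.
$$

Since $\sum_ly_l=1$, we have $q_k\le(y_k)_+$. For a valid triple, $wy_k\le p_k$, and hence $wq_k\le p_k$. Define

$$
\Pi_k=\frac{F_k\Pi F_k^\dagger}{p_k},\qquad w_k=\frac{wq_k}{p_k}\quad(p_k>0),\qquad\quad Y_k=\frac{F_kYF_k^\dagger}{y_k}\quad(q_k>0).
$$

If $q_k=0<p_k$, put $Y_k=\Pi_k$. The transition rules are:

- The state $Y$ gives outcome $k$ with probability $q_k$ and becomes $Y_k$. This rule does not involve $\Pi$.
- The state $(\Pi,Y,w)$ gives outcome $k$ with probability $(p_k-wq_k)/(1-w)$ and becomes $(\Pi_k,Y_k,w_k)$.

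Both lists of probabilities are non-negative and sum to one.

Whenever $p_k>0$, the new triple is valid. This is immediate if $q_k=0$, and otherwise

$$
w_kY_k=\frac{q_k}{y_k}\cdot\frac{F_k(wY)F_k^\dagger}{p_k}\le\frac{q_k}{y_k}\,\Pi_k\le\Pi_k.
$$

Moreover, $w_k<1$ whenever the second rule gives outcome $k$ with positive probability.

**Faithfulness.** On outcome $k$, the distribution $D(\Pi,Y,w)$ is mapped to zero if $p_k=0$, and otherwise to

$$
wq_k\,\delta_{Y_k}+(p_k-wq_k)\,\delta_{(\Pi_k,Y_k,w_k)}=p_k\,D(\Pi_k,Y_k,w_k).
$$

This is the quantum probability multiplied by a distribution of the same form for the updated quantum state. By induction, every mixture of the distributions $D(\Pi,\cdot,\cdot)$ reproduces all sequential statistics of $\Pi$.

**Preparations.** Let $\gamma$ be the Gaussian measure on $\mathcal Y$ centred at $\mathbb 1/N$ with unit variance in the Hilbert–Schmidt metric. It has full support and is invariant under unitary conjugation. Let $w(\Pi,Y)$ be the largest $w$ for which $(\Pi,Y,w)$ is valid. Validity is a closed condition that holds for $w=0$, so this maximum exists and is upper semicontinuous, hence measurable. Define

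$$
\mu_\Pi=\int D\big(\Pi,Y,w(\Pi,Y)\big)\,d\gamma(Y).
$$

A unitary $U$ acts on ontic states by conjugating the matrices, so it maps $\mu_\Pi$ to $\mu_{U\Pi U^\dagger}$. All these distributions are thus obtained by unitary circuits from $\mu_{|0\rangle\langle0|}$.

**Overlap.** Let $\Pi,\Pi'$ project onto non-orthogonal states $\psi,\phi$, and put

$$
W=\tfrac12\big(\Pi+\Pi'-|\Pi-\Pi'|\big)-\varepsilon\mathbb 1,\qquad\varepsilon>0.
$$

Since $|A|\pm A\ge0$ for Hermitian $A$, both $\Pi-W$ and $\Pi'-W$ are positive definite. For small $\varepsilon$,

$$
\tau=\operatorname{tr}W=1-\sqrt{1-|\langle\psi|\phi\rangle|^2}-N\varepsilon\in(0,1).
$$

The set $\mathcal O=\{Y\in\mathcal Y:\ \tau Y<\Pi,\ \tau Y<\Pi'\}$ is open and contains $W/\tau$, so $\gamma(\mathcal O)>0$. On $\mathcal O$, both $w(\Pi,Y)$ and $w(\Pi',Y)$ are at least $\tau$. Therefore

$$
\omega(\mu_\Pi,\mu_{\Pi'})\ge\tau\,\gamma(\mathcal O)>0.\qquad∎
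$$
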